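\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\TT{\mathbb T}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cO{\mathcal O}
\def\bd{\partial}
\def\ID{I_\Delta}
\def\JD{J_\Delta}
\def\eps{\varepsilon}

\begin{document}

\title{The 3D-index and embedded normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Hodgson, Hoffman and Rubinstein wrote the 3D-index as a signed generating series of singular spun normal surfaces. Because of the signs, their formula bounds the degree of the index only from below. We show that, for a one-cusped hyperbolic manifold, the degree after all cancellation is governed by embedded surfaces. It grows linearly along a finite set of at least two slopes, each of which bounds an embedded spun normal surface. In no other direction does the index die out, and there its degree grows quadratically, at a rate given by the number of double arcs forced between surfaces with two of these slopes.
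\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The 3D-index of Dimofte, Gaiotto and Gukov \cite{DGG} attaches a Laurent series $I(b)$ in $q^{1/2}$ to each peripheral class $b$ of an ideally triangulated 3-manifold with torus boundary. It is defined for 1-efficient triangulations, and gives an invariant of cusped hyperbolic manifolds \cite{GHRS}. Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{GHHR} proved that $I(b)$ is a sum over the possibly singular spun normal surfaces $S$ with boundary $b$. The term of $S$ begins with
$$(-1)^{\chi(S)}\,q^{(-\chi(S)+\delta(S))/2},$$
where $\chi$ is the Euler characteristic and $\delta$ counts double arcs.

Our aim is to pass from the degrees of the terms to the degree of the sum. The terms have both signs, so the formula by itself gives only lower bounds. It is expected in \cite[Section 10]{GHHR} that the degree of $I(kb)$ is usually quadratic in $k$. Linear growth is proved there for a slope carrying just one irreducible normal class, which is embedded, so that the lowest term cannot cancel. Earlier, examples and a heuristic argument \cite[Appendix D]{DGG} had suggested linear growth along the tentacles of the $A$-polynomial and quadratic growth elsewhere. The same picture is used in \cite{GW}. We know of no previous proof that a linear direction must exist, or that the index does not vanish in the other directions.

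We prove the following for every 1-efficient triangulation of a one-cusped hyperbolic manifold; see Theorems \ref{linear} and \ref{quadratic}. Here $\deg$ is the lowest exponent of $q^{1/2}$.
\begin{itemize}
\item The slopes along which $\deg I$ grows linearly form a finite set $\Sigma$ with \emph{at least two} elements. Each bounds an \emph{embedded} spun normal surface. They are exactly the slopes common to the Newton polygons of all quantum $A$-polynomials of the index, that is, of all its annihilators in the peripheral quantum torus.
\item Let $\gamma$ have any other slope. On each lattice line $b+k\gamma$, either the index vanishes for large $k$, or its degree is at least
$$\frac{|\gamma\cdot\beta_1|\,|\gamma\cdot\beta_2|}{2\,|\beta_1\cdot\beta_2|}\,k^2+O(k)$$
for some $\beta_1,\beta_2\in\Sigma$, with \emph{equality} on a set of $k$ with bounded gaps. Only boundedly many consecutive lines can be of the first kind.
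\end{itemize}
If $\gamma=b_1+b_2$ with $b_i$ of slope $\beta_i$, then the coefficient above is $\frac12|b_1\cdot b_2|$. This is the number of double arcs that two surfaces with boundaries $b_1$ and $b_2$ are forced to have.

We begin by recalling the tetrahedral index and $Q$-normal surface theory. There we prove that a normal class with the fewest double arcs for its boundary is always a sum of two embedded classes. This explains the shape of the answer.

Next we estimate the terms of the index, and use the estimates to study its two commuting families of recurrence relations. Cancellation is then controlled in two steps. An identity between minors shows that every slope of the recurrences is a slope of linear growth. A second argument shows that if the index died out in one direction, then the vanishing would spread all the way around the plane. The quadratic formula follows from these two facts.

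We end with examples, and with some notes on what we have not been able to prove. In particular, we do not identify $\Sigma$ with the slopes of essential surfaces.

\section{The tetrahedral index}

Put $t=q^{1/2}$ and $K=\Q((t))$. For $a\in K$, let $\deg a$ be the lowest exponent of $t$ in $a$, with $\deg 0=\infty$. The tetrahedral index is given by
$$\sum_{e\in\Z}\ID(m,e)z^e=\frac{(q^{1-m/2}z^{-1};q)_\infty}{(q^{-m/2}z;q)_\infty}.$$
Replacing $(m,z)$ by $(m\pm1,tz)$ gives the recurrences of \cite{DGG,Ga2}:
\begin{equation}\label{tetrec}
\begin{aligned}
\ID(m,e)&=t^{e}\ID(m-1,e)+t^{-m}\ID(m,e-1)\\
&=t^{e}\ID(m+1,e)+t^{-m}\ID(m,e+1).
\end{aligned}
\end{equation}
The function $\JD(a,b,c)=(-t)^{-b}\ID(b-c,a-b)$ is symmetric in its arguments. When $\min\{a,b,c\}=0$, its lowest term is $t^{ab+bc+ca}$.

\section{Q-normal classes and double arcs}

We use the conventions of \cite[Section 6]{GHHR}. Let $M$ be a compact oriented 3-manifold bounded by tori, and let $\T$ be an ideal triangulation with $n$ tetrahedra. A vector $S\in\R^{3n}$ has quad coordinates $(a_j,b_j,c_j)$ in the $j$th tetrahedron. The solutions of the $Q$-matching equations form the space $Q(\T;\R)$, which is spanned by the edge, tetrahedral and peripheral solutions. It carries the formal Euler characteristic $\chi$ and a surjective boundary map $\bd$ to $H_1(\bd M;\R)$, both linear. We write $Q(\T;\R_+)$, $Q(\T;\Z)$ and $Q(\T;\Z_+)$ for the non-negative, integer, and non-negative integer solutions.

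The Neumann--Zagier form \cite{NZ} and the double arc form are
\begin{align*}
\omega(S,S')&=\sum_j (a_jb_j'+b_jc_j'+c_ja_j')-(a_j'b_j+b_j'c_j+c_j'a_j),\\
2\delta(S,S')&=\sum_j (a_jb_j'+b_jc_j'+c_ja_j')+(a_j'b_j+b_j'c_j+c_j'a_j),
\end{align*}
and $\delta(S)=\delta(S,S)$. A class $S\in Q(\T;\R_+)$ is \emph{embedded} if $\delta(S)=0$. The embedded integer classes are the embedded spun normal surfaces, closed ones included.

For a suitable orientation of $\bd M$, the symplectic relations say that
$$\omega(S,S')=\tfrac12\,\bd S\cdot\bd S'\qquad\text{for } S,S'\in Q(\T;\R).$$
So we also write $\omega(b,b')=\frac12\, b\cdot b'$ for homology classes. The classes with zero boundary are exactly the vectors that are $\omega$-orthogonal to $Q(\T;\R)$. Comparing the two forms gives
\begin{equation}\label{forced}
2\delta(S,S')\ge|\omega(\bd S,\bd S')|\qquad\text{for } S,S'\in Q(\T;\R_+).
\end{equation}
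Geometrically, every crossing of the boundaries is one end of a double arc.

\begin{thm}\label{fewest}
For every $b\in H_1(\bd M;\R)$, the function $\delta$ attains a minimum on $\{S\in Q(\T;\R_+):\bd S=b\}$. Every minimiser is a sum $S=S_1+S_2$ of two embedded classes with $\delta(S)=\frac12|\bd S_1\cdot\bd S_2|$.
\end{thm}

\begin{proof}
The set is a polyhedron, and it is non-empty because we may add tetrahedral solutions. A quadratic function that is bounded below on a polyhedron attains its minimum \cite{FW}.

Let $S$ be a minimiser. The Lagrange multiplier conditions give $R\in Q(\T;\R)$ such that the vector $\nabla\delta(S)-\omega(R,\cdot)$ is non-negative, and vanishes in each coordinate where $S$ is positive. In a tetrahedron where $S=(x,y,z)$ and $R=(r_1,r_2,r_3)$, this vector is
$$(y+z-r_3+r_2,\quad z+x-r_1+r_3,\quad x+y-r_2+r_1).$$
Its entries sum to $2(x+y+z)$, so $x,y,z$ are not all positive. Up to cyclic symmetry, and after changing $R$ by tetrahedral solutions, there are two cases:
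\begin{enumerate}[(i)]
\item $S=(x,y,0)$ with $x,y>0$, and $R=(x,-y,0)$;
\item $S=(x,0,0)$ with $x\ge0$, and $R=(r,0,0)$ with $|r|\le x$.
\end{enumerate}
Hence $S_1=(S+R)/2$ and $S_2=(S-R)/2$ are non-negative and embedded. A tetrahedron of type (i) contributes $xy$ to both $\delta(S)$ and $\omega(S_1,S_2)$. One of type (ii) contributes to neither.
\end{proof}

Theorem \ref{fewest} locates the lowest terms of the index for large $b$. It does not give the degree of their sum, since the integer classes near a minimiser may cancel each other.

\section{The terms of the 3D-index}

From now on $\bd M$ is a single torus. The function $\chi$ is integer valued on $Q(\T;\Z)$, and the weight of a class $S\in Q(\T;\Z)$ is
\begin{equation}\label{weight}
W(S)=(-t)^{-\chi(S)}\prod_{j=1}^n\JD(a_j,b_j,c_j).
\end{equation}
This depends only on $S$ modulo the lattice $\TT$ of tetrahedral solutions. If $S$ is the least non-negative vector in its coset, then $\deg W(S)$ equals
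$$d(S)=-\chi(S)+\delta(S).$$
By \cite[Theorem 7.1]{GHHR}, taking the homology class and the boundary gives a homomorphism
$$h:Q(\T;\Z)/\TT\to H_2(M,\bd M;\Z/2\Z)\times H_1(\bd M;\Z)$$
whose kernel $\Lambda\cong\Z^{n-1}$ is spanned by the edge solutions. The 3D-index is the sum of $W$ over a fibre of $h$ \cite[Definition 8.1]{GHHR}.

Fix any subgroup $\Gamma\cong\Z^2$ of the image of $h$. It projects injectively to $H_1(\bd M;\Z)$. We identify it with its projection and write
$$I(b)=\sum_{h(S)=b}W(S)\in K,\qquad b\in\Gamma.$$
The choice $\Gamma=\{0\}\times2H_1(\bd M;\Z)$ gives the index of \cite{GHRS}. For a knot in $S^3$ one can take the whole image, which gives the index of \cite{DGG}. The form $\omega$ is integral and non-degenerate on $\Gamma$.

For the rest of the paper we assume:
\begin{enumerate}[(H1)]
\item $\T$ is spun 1-efficient, that is, every non-zero embedded class in $Q(\T;\Z_+)$ has $\chi<0$;
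\item $I(0)\ne0$.
\end{enumerate}
The sums converge by (H1); see \cite[Theorem 8.9]{GHHR}.

\begin{rmk}\label{hyp}
Both conditions hold for every 1-efficient triangulation of a hyperbolic manifold. Condition (H1) is \cite[Theorem 8.10]{GHHR}, and $I(0)=1+O(t)$ by \cite[Lemma 8.7 and Corollary 10.19]{GHHR}. For a geometric triangulation they are immediate, because the dihedral angles show that $\chi<0$ on all non-zero non-negative classes. According to a recent preprint of Ge \cite{Ge}, geometric triangulations always exist.
\end{rmk}

A \emph{slope} is a primitive element of $\Gamma$ up to sign. It is a \emph{normal slope} if some embedded class in $Q(\T;\Z_+)$ has non-zero boundary parallel to it. The letters $\eps$ and $C$ denote positive constants, which may change from line to line.

\begin{lemma}\label{bounds}
There are finitely many normal slopes. For each basis $\gamma,\eta$ of $\Gamma$ the following hold, where the constants in \textup{(c)} and \textup{(d)} may depend on $b$.
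\begin{enumerate}[\upshape(a)]
\item $\deg I(b)\ge-C$ for all $b\in\Gamma$.
\item $\deg I(m\eta+k\gamma)\ge\eps|m||k|-C$ whenever $|k|\ge C|m|$.
\item $\deg I(b+k\gamma)\ge\bigl(|\omega(b,\gamma)|+\eps\bigr)|k|-C$ for all $k$.
\item If $\gamma$ is not a normal slope, then $\deg I(b+k\gamma)\ge\eps k^2-C$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1), a non-zero $F\in Q(\T;\Z_+)$ has $\delta(F)\ge1$ or $-\chi(F)\ge1$. In either case $d(xF)\ge x-C$ for $x\ge0$.

Let $F_1,\dots,F_p$ generate the monoid $Q(\T;\Z_+)$, and let $S=\sum x_iF_i$ have boundary $b$. If $S$ is embedded, then \eqref{forced} shows that the $F_i$ which occur have parallel boundaries. So every normal slope is the slope of some $\bd F_i$. (Compare Hatcher's argument \cite{Ha}.) In general, \eqref{forced} gives
$$d(S)=\sum_i d(x_iF_i)+\sum_{i\ne j}x_ix_j\delta(F_i,F_j)\ge\tfrac12\sum_i x_i\,|\omega(\bd F_i,b)|-C.$$
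This proves (a). Now let $b=m\eta+k\gamma$ with $|k|\ge C|m|$, for a large $C$. Every non-zero $\bd F_i$ then satisfies $|\omega(\bd F_i,b)|\ge\eps|m|$, whether or not it is parallel to $\gamma$. The corresponding $x_i$ add up to at least $\eps|k|$. This proves (b).

For (c) and (d) we may take $k\ge0$. Consider the pairs $(S,k)\in Q(\T;\Z_+)\times\Z_+$ with $\bd S=b+k\gamma$. By Dickson's lemma each has the form $(S_0,k_0)+\sum x_i(F_i',k_i)$. Here $(S_0,k_0)$ belongs to a finite set of such pairs, and the $F_i'\ne0$ are finitely many non-negative classes with $\bd F_i'=k_i\gamma$ and $k_i\ge0$. Applying \eqref{forced} to $S_0$ and $S-S_0$ gives
$$d(S)\ge d(S_0)+(k-k_0)|\omega(b,\gamma)|+\sum_i d(x_iF_i').$$
Since $\sum x_ik_i=k-k_0$, we obtain (c). If $\gamma$ is not a normal slope, then $\delta(F_i')\ge1$ whenever $k_i>0$. For these $i$ we have $d(x_iF_i')\ge x_i^2/2-C$, and (d) follows.
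\end{proof}

\section{Recurrence relations}

On $K$-valued functions on a lattice with an integral skew form $\omega$, define operators
$$L_ug(x)=t^{\omega(u,x)}g(x+u),\qquad R_ug(x)=t^{-\omega(u,x)}g(x+u).$$
Then $L_uL_v=t^{\omega(v,u)}L_{u+v}$, and every $L_u$ commutes with every $R_v$. For the lattice $\Gamma$, let $\cL$ and $\cR$ be the $K$-algebras with bases $\{L_u\}$ and $\{R_u\}$. These are the two quantum tori of \cite{DGG}. Changing the sign of $\omega$ exchanges them, and each statement in this section holds for both.

The next result is predicted in \cite{DGG}. We prove it by the counting method of Wilf and Zeilberger \cite{WZ}.

\begin{prop}\label{annihilator}
The index $I$ is annihilated by a non-zero element of $\cL$, and by a non-zero element of $\cR$.
\end{prop}

\begin{proof}
Since $Q(\T;\Z)$ is a direct summand of $\Z^{3n}$, we can extend $\chi$ to a homomorphism $\Z^{3n}\to\Z$. Then \eqref{weight} defines $W$ on all of $X=\Z^{3n}/\TT$. Use the coordinates $m_j=b_j-c_j$ and $e_j=a_j-b_j$ on $X$, with unit vectors $u_j$ and $u_j'$. In these coordinates $\omega=\sum(e_jm_j'-m_je_j')$, and $W$ is $\prod\ID(m_j,e_j)$ times a character of $X$.

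The first line of \eqref{tetrec} therefore expresses $W$ as a $K$-linear combination of $L_{-u_j}W$ and $L_{-u_j'}W$. Hence $L_uW$ is a combination of $L_{u-u_j}W$ and $L_{u-u_j'}W$. If the coordinates of $u$ lie in $[-N,N]$, we can repeat this step until $m_j+e_j=-2N$ for every $j$. So these functions $L_uW$ span a space of dimension at most $(4N+1)^n$. The sublattice $Y=h^{-1}(\Gamma)$ has rank $n+1$. Taking $N$ large, we find a non-zero operator $A=\sum_{u\in Y}c_uL_u$ with $AW=0$.

Restrict this equation to $Y\cong\Lambda\oplus\Gamma$, and let $E$ be a basis vector of $\Lambda$. Since $\omega(E,Y)=0$, the operator $L_E$ is central and acts as a plain translation. Write $A=(L_E-1)^jA'$, with $A'$ not divisible by $L_E-1$. The function $A'W$ tends to zero along each coset of $\Z E$, and is killed by $(L_E-1)^j$. So $A'W=0$. Summing over $\Z E$ gives a function on $Y/\Z E$ that is killed by the non-zero operator $A'$ modulo $L_E-1$. Repeating this for the other basis vectors of $\Lambda$ gives an annihilator of $I$.

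The second line of \eqref{tetrec} gives the result for $\cR$ in the same way.
\end{proof}

The precise coefficient in Lemma \ref{bounds}(c) is needed for the following lemma.

\begin{lemma}\label{torsionfree}
Let $\gamma\in\Gamma$ be primitive. If $g\in\cL I$ and $P(L_\gamma)g=0$ for a non-zero Laurent polynomial $P$ over $K$, then $g=0$.
\end{lemma}

\begin{proof}
We have $L_uI(k\gamma)=t^{k\omega(u,\gamma)}I(u+k\gamma)$, which tends to zero as $k\to\pm\infty$ by Lemma \ref{bounds}(c). So every element of $\cL I$ tends to zero at both ends of the line $\Z\gamma$. On this line $L_\gamma$ acts as a plain translation.

For each $u$, the function $L_ug$ is also killed by a non-zero polynomial in $L_\gamma$. The series $\sum a_kz^k$ with $a_k\to0$ as $k\to\pm\infty$ form an integral domain, by Gauss's lemma. Hence $L_ug$ vanishes on $\Z\gamma$. In particular $g(u)=L_ug(0)=0$.
\end{proof}

The \emph{Newton polygon} of a non-zero $A=\sum c_uL_u$ is the convex hull of $\{u:c_u\ne0\}$. The polygon of a product is the Minkowski sum of the polygons. For primitive $\beta$, let $\ell_\beta(A)$ be the lattice length of the face on which $\omega(\beta,\cdot)$ is largest. This face is a vertex or a side parallel to $\beta$.

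Let $\ell_\beta$ be the least value of $\ell_\beta(A)$ over the non-zero annihilators $A\in\cL$ of $I$. It is zero for all but finitely many $\beta$. Put
\begin{equation}\label{norm}
\|b\|=\tfrac12\sum_{\beta\text{ primitive}}\ell_\beta\,|\det(\beta,b)|,
\end{equation}
where the determinant is taken in a basis of $\Gamma$.

Given a basis $\gamma,\eta$, write $A=\sum_ic_i(L_\gamma)L_{i\eta}$. The \emph{order} of $A$ is the difference between the largest and smallest $i$ that occur. A non-zero annihilator of least order is called \emph{$\gamma$-minimal}.

\begin{lemma}\label{polygon}
Let $A$ be $\gamma$-minimal. Then $\ell_\beta(A)=\ell_\beta$ for all $\beta\ne\pm\gamma$. The order of $A$, and the rank of $\cL I$ over $K[L_\gamma^{\pm1}]$, are both equal to $\|\gamma\|$.
\end{lemma}

\begin{proof}
Let $B$ be any non-zero annihilator. Division with remainder gives $P\ne0$ and $B'\in\cL$ with $P(L_\gamma)B=B'A$, since a non-zero remainder would be an annihilator of smaller order. For $\beta\ne\pm\gamma$ it follows that $\ell_\beta(B)=\ell_\beta(B')+\ell_\beta(A)$. This proves the first claim.

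The order $r$ of $A$ is half the total variation of the $\eta$-coordinate around its polygon, and this is $\|\gamma\|$. The functions $L_{i\eta}I$ with $0\le i<r$ are independent over $K[L_\gamma^{\pm1}]$, by minimality. The relations $L_{j\eta}AI=0$ show that they span over its field of fractions.
\end{proof}

\section{Slopes of linear growth}

\begin{defn}
A slope $\pm\beta$ is \emph{linear} if for some $b\in\Gamma$
$$\liminf_{|k|\to\infty}\ \frac{\deg I(b+k\beta)}{|k|}<\infty .$$
The set of linear slopes is denoted by $\Sigma$.
\end{defn}

This lower limit is always positive, by Lemma \ref{bounds}(c).

Let $\cO$ be the ring of series $f=\sum_{k\in\Z}a_kz^k$ over $K$ with $\deg a_k/|k|\to\infty$. For $s\in\R$ put
$$\psi_f(s)=\max_k\,(ks-\deg a_k).$$
Then $\psi_{f+g}\le\max(\psi_f,\psi_g)$, and $\psi_{fg}=\psi_f+\psi_g$ by Gauss's lemma. In particular $\cO$ is an integral domain.

Let $\gamma,\eta$ be a basis of $\Gamma$ with $\gamma\notin\Sigma$, and put $w=\omega(\eta,\gamma)$. The series
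$$f_m(z)=\sum_kI(m\eta+k\gamma)z^k$$
lie in $\cO$. We arrange them in a $\Z\times\Z$ matrix $G$ with entries
\begin{equation}\label{matrix}
G_{ij}(z)=\sum_k\bigl(L_{i\eta}R_{-j\eta}I\bigr)(k\gamma)\,z^k=f_{i-j}\bigl(t^{(i+j)w}z\bigr).
\end{equation}
For the meridian of a knot and $z=1$, this is the rotated 3D-index of Garoufalidis and Wheeler. Their conjectural factorisation \cite{GW} predicts that it has finite rank.

The map $g\mapsto\bigl(\sum_k(R_{-j\eta}g)(k\gamma)z^k\bigr)_{j\in\Z}$ is injective, and turns $L_\gamma$ into multiplication by $z^{-1}$. So it identifies $\cL I$ with the $K[z^{\pm1}]$-span of the rows of $G$. In the same way $\cR I$ is the span of the columns.

\begin{prop}\label{minors}
If $\gamma\notin\Sigma$, then $\cL I$ is finitely generated over $K[L_\gamma^{\pm1}]$, and $\cR I$ is finitely generated over $K[R_\gamma^{\pm1}]$. The rank of $G$ over the field of fractions of $\cO$ is $\|\gamma\|$.
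\end{prop}

\begin{proof}
Let $r$ be the rank of $G$. By (H2) and Lemma \ref{polygon} we have $1\le r\le\|\gamma\|$. For $r$-element sets $U,V\subset\Z$, let $D_{U,V}$ be the minor with rows $U$ and columns $V$. We claim that $D=D_{U,V}$ is a Laurent polynomial.

Since $G$ has rank $r$, the minor $D_{U,V}$ is a function of $U$ times a function of $V$. Also $G_{i+1,j+1}(z)=G_{ij}(t^{2w}z)$. Hence for every $N$,
\begin{equation}\label{swap}
D(t^{2Nw}z)\,D(t^{-2Nw}z)=D_{U+N,V-N}(z)\,D_{U-N,V+N}(z).
\end{equation}
The entries of the two minors on the right have the form $f_m(t^cz)$, where $|m|=2N+O(1)$ and $c$ is bounded independently of $N$. Consider the coefficient of $z^k$ in such an entry, for large $N$. If $|k|\ge C|m|$, its degree is bounded below by Lemma \ref{bounds}(b). Otherwise its degree is at least $-CN$ by Lemma \ref{bounds}(a). So the right side of \eqref{swap} has $\psi(0)\le CN$.

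If $z^k$ and $z^l$ both occur in $D$, then the left side has $\psi(0)\ge2N|w||k-l|-C_{k,l}$. Letting $N\to\infty$ bounds $|k-l|$, which proves the claim.

Now choose $U,V$ with $D\ne0$. By Cramer's rule, $D$ times any row is a combination of the rows in $U$, with $r\times r$ minors as coefficients. So the $K[z^{\pm1}]$-span of the rows lies between two free modules of rank $r$. It is therefore finitely generated of rank $r$, and $r=\|\gamma\|$. The same argument applies to the columns.
\end{proof}

\begin{thm}\label{linear}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}[\upshape(1)]
\item A slope is linear if and only if the Newton polygon of every non-zero annihilator of $I$ in $\cL$ has a side of that slope. The same holds for $\cR$.
\item The set $\Sigma$ is finite and has at least two elements.
\item Every slope in $\Sigma$ bounds an embedded spun normal surface.
\end{enumerate}
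Moreover \eqref{norm} is a norm, and the vertices of its unit ball lie exactly on the slopes in $\Sigma$.
\end{thm}

\begin{proof}
Suppose that $\beta\notin\Sigma$, and complete it to a basis $\beta,\eta$. By Proposition \ref{minors} there is an $N$ such that the $L_{i\eta}I$ with $|i|<N$ generate $\cL I$ over $K[L_\beta^{\pm1}]$. Express $L_{N\eta}I+L_{-N\eta}I$ in terms of them. This gives an annihilator whose polygon has no side parallel to $\beta$. In particular $\ell_\beta=\ell_{-\beta}=0$.

Conversely, suppose that $\ell_\beta=0$. After multiplying a suitable annihilator by a monomial, we have a finite sum $I=\sum c_uL_uI$ in which every $u$ satisfies $\omega(u,\beta)\ge1$. Put
$$\theta=\inf_{b\in\Gamma}\ \liminf_{k\to+\infty}\ \frac{\deg I(b+k\beta)}{k}.$$
Evaluating the sum at $b+k\beta$ gives $\theta\ge\theta+1$. Since $\theta\ge0$ by Lemma \ref{bounds}(a), we have $\theta=\infty$. If also $\ell_{-\beta}=0$, the same holds as $k\to-\infty$, so $\beta\notin\Sigma$.

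Thus $\beta\in\Sigma$ if and only if $\ell_\beta+\ell_{-\beta}>0$, and (1) follows. The proof for $\cR$ is the same.

Part (3) and the finiteness of $\Sigma$ follow from Lemma \ref{bounds}. By (H2) and Lemma \ref{torsionfree}, the module $\cL I$ has positive rank over $K[L_\gamma^{\pm1}]$ for \emph{every} primitive $\gamma$. So $\|\gamma\|\ge1$ for all such $\gamma$, and at least two slopes contribute to \eqref{norm}. This proves (2) and the last assertion.
\end{proof}

\begin{rmk}
For the triangulations obtained from the Epstein--Penner decomposition, the index on $2H_1(\bd M;\Z)$ is a topological invariant \cite{GHRS}. So $\Sigma$ and the norm are invariants of one-cusped hyperbolic manifolds. They behave like the Culler--Shalen norm and the boundary slopes that it detects \cite{CGLS}.
\end{rmk}

\section{Non-vanishing of the 3D-index}

We say that a function $g$ on $\Gamma$ \emph{dies along} a primitive vector $\gamma$ if, for each $b\in\Gamma$, we have $g(b+k\gamma)=0$ for all large positive $k$. This property is preserved by $\cL$.

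\begin{thm}\label{nonvanishing}
Assume \textup{(H1)} and \textup{(H2)}. Then the index does not die along any primitive vector.
\end{thm}

\begin{proof}
Suppose that $I$ dies along $\gamma$. Fix a non-zero annihilator $B\in\cR$ of $I$. It annihilates all of $\cL I$.

Choose primitive vectors $\gamma=\gamma_0,\gamma_1,\dots,\gamma_N=\gamma$ going once around the origin, such that consecutive ones form a basis and $\omega(\gamma_i,\gamma_{i+1})<0$. We arrange that they include both directions of every side of the polygon of $B$.

Fix a consecutive pair $\alpha,\beta$, put $w=\omega(\alpha,\beta)<0$, and write $g(x,y)=g(x\alpha+y\beta)$. In these coordinates no side of the polygon has finite positive gradient. So one vertex has both the least $x$ and the greatest $y$. Multiply $B$ by a monomial to move this vertex to the origin. The equation $Bg=0$ then has the following form:
\begin{equation}\label{corner}
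g(x,y)\ \text{is a combination of the}\ g(x+i,y-j)\ \text{with}\ 0\le i,j\le C,\ (i,j)\ne(0,0).
\end{equation}

\smallskip
\emph{Step 1. If $g\in\cL I$ dies along $\alpha$, then there is $x_0$ such that $g(x,y)=0$ for all $x\ge x_0$ and $y\ge0$.}

Choose $x_0$ so that this holds for $-C\le y<0$. Now use \eqref{corner}, with upward induction on $y$ and downward induction on $x$. The downward induction can start because $g$ dies along $\alpha$.

\smallskip
\emph{Step 2. If $g\in\cL I$ dies along $\alpha$, then $P(L_\beta)g$ dies along $\beta$ for some $P\ne0$.}

Regard each column $g_x=g(x,\cdot)$ as a germ of a sequence as $y\to+\infty$, and let $\tau$ be the shift $y\mapsto y+1$. On column $x$, the operators $L_\beta$ and $R_\beta$ act as $t^{-wx}\tau$ and $t^{wx}\tau$. Let $P_0(R_\beta)\ne0$ be the part of $B$ with $i=0$. The equation $Bg=0$ expresses $P_0(t^{wx}\tau)g_x$ as a $K$-linear combination of shifts of the sequences $t^{-iwy}g_{x+i}(y)$ with $i\ge1$. By Step 1, $g_x=0$ for $x\ge x_0$. So, by downward induction, each germ $g_x$ is killed by a non-zero polynomial in $\tau$.

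By Lemma \ref{bounds}(a) there is a constant $C_1$, independent of $x$, such that
\begin{equation}\label{column}
\liminf_{y\to\infty}\ \deg g_x(y)/y\ge-C_1 .
\end{equation}
On the other hand, a non-zero germ $a(y)$ killed by $P_0(\tau)$ has $\liminf\deg a(y)/y\le C_2$, where $C_2$ depends only on $P_0$. Indeed, running the recurrence backwards lowers degrees by at most a constant at each step.

Choose $x_1$ such that $wx>C_1+C_2$ for all $x<x_1$. This is possible because $w<0$. Then choose $P\ne0$ such that $P(L_\beta)$ kills the finitely many germs $g_x$ with $x_1\le x<x_0$. The function $g'=P(L_\beta)g$ has $g'_x=0$ for all $x\ge x_1$. It still satisfies \eqref{column} with the same $C_1$, since $P(L_\beta)$ has constant coefficients on each column.

If some germ $g'_x$ is non-zero, take the largest such $x$. The equation $Bg'=0$ gives $P_0(t^{wx}\tau)g'_x=0$, so $t^{wxy}g'_x(y)$ is killed by $P_0(\tau)$. Hence
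$$\liminf_{y\to\infty}\ \deg g'_x(y)/y\le C_2-wx<-C_1,$$
contrary to \eqref{column}. So $g'$ dies along $\beta$.

\smallskip
Now start with $I$, and apply Step 2 to each consecutive pair in turn. We obtain $g\in\cL I$ which dies along every $\gamma_i$. By Lemma \ref{torsionfree}, $g\ne0$.

In the cone spanned by a consecutive pair, $g$ vanishes for $x\ge x_0$ by Step 1, and each of the remaining columns is eventually zero. So $g$ has finite support. Among the points of the support with least $y$, take the one with greatest $x$. By \eqref{corner}, $g$ vanishes at this point, which is a contradiction.
\end{proof}

\section{The degree of the 3D-index}

Fix an integer $p>0$ and let $\sigma f(z)=f(t^{-p}z)$. Consider a non-zero operator $\sum c_i(z)\sigma^i$ over $K(z)$, and let $d_i$ be the degree of $c_i$ at $z=\infty$. We call $\rho\in\Q$ an \emph{exponent} of the operator if $\max_i(d_i+\rho i)$ is attained at least twice. These numbers are usually called its slopes at infinity.

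We use the following standard facts about Newton polygons of difference modules, applied over the field $K((z^{-1}))$; see \cite[Section 14.4]{Ke}, or \cite{Sa} for complex coefficients. Every finite-dimensional difference module has a finite set of exponents, and for the module presented by one operator they are the exponents of that operator. The exponents of a submodule are exponents of the module. Each exponent of a tensor product is the sum of an exponent of each factor.

The next lemma is a non-archimedean form of the maximum term method of Wiman and Valiron. For related results see Ramis \cite{Ra} and Garoufalidis \cite{Ga1}.

\begin{defn}
A sequence $a_k\in K$ has \emph{quadratic rate} $c$ if there is a constant $C$ such that $\deg a_k\ge ck^2-Ck$ for all $k\ge1$, and $\deg a_k\le ck^2+Ck$ for an infinite set of $k\ge1$ with bounded gaps.
\end{defn}

\begin{lemma}\label{maxterm}
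Let $f=\sum a_kz^k\in\cO$ be killed by a non-zero operator $\sum_{i=0}^rc_i(z)\sigma^i$. Suppose that $a_k\ne0$ for infinitely many $k>0$. Then $a_k$ has quadratic rate $p/(2\kappa)$ for some exponent $\kappa>0$ of the operator.
\end{lemma}

\begin{proof}
We may take the $c_i$ to be polynomials. The function $\psi=\psi_f$ is convex and piecewise linear. Its right derivative $k(s)$ is the largest index attaining the maximum, and $k(s)\to\infty$ as $s\to\infty$.

For large $s$, the term $c_i\sigma^if$ has $\psi$-value $d_is+\psi(s+pi)+O(1)$. The terms add up to zero, so the largest value is attained at two indices $i<j$. Put $\kappa(s)=(d_i-d_j)/(j-i)$. Then $\psi(s+pj)-\psi(s+pi)=(j-i)\kappa(s)s+O(1)$, and convexity gives
$$p\,k(s)-C\le\kappa(s)\,s\le p\,k(s+pr)+C .$$
Hence $\kappa(s)s\le\kappa(s+pr)(s+pr)+2C$. Since $\kappa(s)$ takes finitely many values, $\kappa(s)\le\kappa(s+pr)$ for large $s$. So $\kappa(s)$ is eventually a constant $\kappa$ on the progression $pr\Z$. As $k(s)$ is monotone, we obtain
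$$k(s)=\kappa s/p+O(1),\qquad\psi(s)=\kappa s^2/(2p)+O(s).$$
In particular $\kappa>0$. Also $\psi(s+pl)=\psi(s)+\kappa ls+O(1)$ for $0\le l\le r$. So $d_l+\kappa l$ is largest at both $l=i$ and $l=j$, and $\kappa$ is an exponent.

Finally, $\deg a_k\ge ks-\psi(s)$ for every $s$, and $s=pk/\kappa$ gives the lower bound. Equality holds when $k=k(s)$. These values of $k$ have bounded gaps, and they give the upper bound.
\end{proof}

\begin{thm}\label{quadratic}
Assume \textup{(H1)} and \textup{(H2)}. Let $\gamma\in\Gamma$ be primitive, with slope not in $\Sigma$. For each $b\in\Gamma$, exactly one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $I(b+k\gamma)=0$ for all large $k$.
\item There are distinct slopes $\beta_1,\beta_2\in\Sigma$ such that $I(b+k\gamma)$ has quadratic rate
$$\frac{|\gamma\cdot\beta_1|\,|\gamma\cdot\beta_2|}{2\,|\beta_1\cdot\beta_2|}.$$
\end{enumerate}
Among any $\|\gamma\|$ consecutive lattice lines parallel to $\gamma$, at least one satisfies \textup{(ii)}.
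\end{thm}

\begin{proof}
Choose a basis $\gamma,\eta$ with $w=\omega(\eta,\gamma)<0$, and put $p=-2w$. The matrix \eqref{matrix} then satisfies $\sigma G_{ij}=G_{i+1,j+1}$. Take $\gamma$-minimal annihilators
$$A=\sum_{i\ge0}c_i(L_\gamma)L_{i\eta}\in\cL,\qquad A'=\sum_{j\ge0}c_j'(R_\gamma)R_{-j\eta}\in\cR,$$
with $c_0,c_0'\ne0$. They give the relations
\begin{equation}\label{rowcol}
\sum_ic_i(z^{-1})G_{ij}=0\ \text{ for all } j,\qquad\sum_jc_j'(z^{-1})G_{ij}=0\ \text{ for all } i.
\end{equation}

Let $V$ and $V'$ be the difference modules over $K(z)$ presented by $\sum c_i(z^{-1})\sigma^i$ and $\sum c_j'(z^{-1})\sigma^j$, with generators $e$ and $e'$. By \eqref{rowcol}, the rule $\sigma^ie\otimes\sigma^je'\mapsto G_{ij}$ defines a $K(z)$-linear map on $V\otimes V'$ which commutes with $\sigma$. So $G_{m0}(z)=f_m(t^{mw}z)$ is killed by the minimal operator of $\sigma^me\otimes e'$. Every exponent of this operator has the form $\kappa=\rho+\rho'$, where $\rho$ is an exponent of $V$ and $\rho'$ is an exponent of $V'$.

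The monomial $z^{-k}\sigma^i$ corresponds to the point $k\gamma+i\eta$ of the polygon of $A$. Hence this polygon has a side parallel to $\eta+\rho\gamma$. Similarly the polygon of $A'$ has a side parallel to $-\eta+\rho'\gamma$. By Lemma \ref{polygon} and Theorem \ref{linear}(1), both slopes belong to $\Sigma$. Call them $\beta_1$ and $\beta_2$.

A shift in $k$ does not change a quadratic rate, so we may take $b=m\eta$. If (i) fails, then Lemma \ref{maxterm} shows that $I(b+k\gamma)$ has quadratic rate $|w|/\kappa$, for some such $\kappa>0$. Put
$$b_1=(\eta+\rho\gamma)/\kappa,\qquad b_2=(-\eta+\rho'\gamma)/\kappa .$$
Then $b_1+b_2=\gamma$ and $\omega(b_1,b_2)=w/\kappa$. So $\beta_1\ne\beta_2$, and the rate is $\frac12|b_1\cdot b_2|$. This is the number in (ii).

For the last assertion, note that (i) holds on line $m$ if and only if $\psi_{f_m}(s)\le Cs$ for large $s$. The first relation in \eqref{rowcol} has order $\|\gamma\|$. So if this bound holds for $\|\gamma\|$ consecutive values of $m$, it holds for every $m$. Then $I$ dies along $\gamma$, contrary to Theorem \ref{nonvanishing}.
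\end{proof}

\section{Some examples}

\begin{ex}
Take the two-tetrahedron triangulation of the figure eight knot complement, with $\Gamma$ spanned by $2\mu$ and $\lambda$. It is geometric, so (H1) and (H2) hold. In the coordinates of \cite[Example 4.1]{GHHR}, the only $Q$-matching equation is
$$a_1+c_1+a_2+c_2=2b_1+2b_2 .$$
Up to scale it has four embedded solutions. They are once-punctured Klein bottles, with boundaries $\pm4\mu\pm\lambda$. Theorem \ref{linear} therefore gives $\Sigma=\{4,-4\}$, with no computation of the index. By Theorem \ref{quadratic}, the quadratic rate in any other primitive direction $x\mu+y\lambda$ is
$$|x^2-16y^2|/16 .$$
For instance, the rate in the direction $2\mu$ is $1/4$. This agrees with the formula
$$I(2k\mu)=\sum_j\ID(j-k,j)\,\ID(j,j-k),$$
in which, for even $k$, the term $j=k/2$ has degree $k^2/4+k/2$.
\end{ex}

\begin{ex}
The two-tetrahedron triangulation of the trefoil complement in \cite[Section 11.2]{GHHR} is 1-efficient and has $I(0)=1$. It contains a spun normal M\"obius band, so (H1) fails. Its index is supported on a single line. Thus it has only one linear slope, and it dies along every other direction. So (H1) cannot be weakened to 1-efficiency in Theorem \ref{linear} or Theorem \ref{nonvanishing}.
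\end{ex}

\section{Notes on essential surfaces}

The statement one would most like is that $\Sigma$ is the set of strict boundary slopes of essential surfaces in $M$. We have not proved either inclusion. The surfaces given by Theorem \ref{linear} are embedded and normal, but they might be compressible. Theorem \ref{linear}(1) proves the prediction of \cite{DGG} for the quantum $A$-polynomial of the index. To replace this by the classical $A$-polynomial, one would have to control the limit $q\to1$.

Three smaller questions also remain. When $\Sigma$ has more than two elements, we do not determine which pair occurs in Theorem \ref{quadratic}. We do not exclude alternative (i) on any one given line, such as the line through the origin. Finally, Theorem \ref{fewest} holds for any number of cusps, but our control of cancellation uses the fact that $\Gamma$ has rank two.

\end{document}
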